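\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sn}{\mathcal{S}_{\mathrm{neut}}}
\newcommand{\Ss}{\mathcal{S}_{\mathrm{sel}}}

\begin{document}

\title{Mutation frequencies in a growing cell population with death and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population of cells grows as a branching process. Each cell carries a nucleotide sequence, whose sites can mutate repeatedly and reversibly. We study the sites which are mutated in a positive fraction of the population when it reaches $n$ cells. For a neutral Yule process with mutation rate $O(1/n)$, Cheek and Antal proved that these fractions converge to a Cox process. They conjectured an extension to cell death, selection, and site-specific mutation rates. We prove the conjecture, and we replace its assumption on mutation rates by two weaker conditions, each of which is sharp. We also find the limits beyond those conditions. Without selection, an affine correction of the frequencies restores the Cox limit however slowly the mutation rate vanishes. With successive driver mutations there is an explicit threshold, beyond which the spectrum diverges logarithmically and, once rescaled, converges to a cascade of peaks.
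\end{abstract}

\tableofcontents

\section{Introduction}
Bulk sequencing of a tumour reports, for each genetic site, the fraction of cells which are mutated there. Only fractions bounded away from zero can be measured. These are decided by a small number of cell divisions, so they remain random however large the tumour becomes. We are interested in their joint distribution, and in whether it reveals selection.

Our starting point is the work of Cheek and Antal \cite{ca}. In their model each cell has a finite nucleotide sequence, and the infinite sites assumption, that no site mutates twice, is not made. Their Theorem 4.6 concerns a Yule process stopped at $n$ cells, with a common mutation rate $\mu=O(1/n)$ at order $1/\mu$ neutral sites. It says that the site frequency spectrum at positive fractions converges to a Cox process. They leave two problems. The first, their Conjecture 5.3, is to extend this theorem to cell death, selection, and heterogeneous mutation rates. The second is to understand selection when the number of selective sites grows like $\mu^{-\gamma}$, for $\gamma\in(0,1]$.

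Related work falls into two groups. For neutral populations under the infinite sites assumption, the mean spectrum is calculated in \cite{durr,glf}, and limit theorems for mutations carried by a fixed number of cells are proved in \cite{glz}. For populations with driver mutations, the sizes of the successive waves of mutants are studied in \cite{dm,nca,brouard}. Clone sizes within a wave are studied in \cite{dflmm,durr,td,chu}, with the preceding wave replaced by an exponential function. Ahmed, Foo, Gunnarsson and Leder \cite{afgl} dispense with that approximation for two types, and obtain limit theorems for the spectrum of the drivers themselves. The closest work to our results on selection is Durrett's \cite{durr}. He records Schweinsberg's observation that clone fractions within a wave are Poisson-Dirichlet, and he explains that passenger mutations should collect on the nearly star-shaped genealogy of the clones' founders. To our knowledge neither problem of \cite{ca} has been settled.

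Our first result proves the conjecture, for a much wider range of mutation rates. The rate at neutral sites need only be $o(1/\log n)$. The selective sites may be arbitrary in number and may interact arbitrarily, provided that their total mutation rate is $o(n^{\lambda_0/\Lambda-1})$. Here $\lambda_0$ is the initial cell's growth rate and $\Lambda>\lambda_0$ bounds all growth rates. Neither condition can be weakened.

The remaining results describe what lies beyond the two conditions. If $\mu\log n$ does not vanish, then recurrent mutation gives a typical site a positive frequency. We show that in the neutral model this only shifts and shrinks the Cox process, with no relation between $n$ and $\mu$ required. For selection we turn to the usual model of successive drivers, in which the growth rate increases with the number of mutated selective sites. We give a necessary and sufficient condition for the Cox limit. Past the threshold the spectrum grows logarithmically, and we identify its rescaled limit. This turns Durrett's picture into a limit theorem for the exact finite-sites process, including the critical windows where several waves coexist. For this model the second problem of \cite{ca} is answered for every $\gamma\in(0,1]$.

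Section \ref{sec:model} defines the model and Section \ref{sec:prelim} collects notation and standard facts. Section \ref{sec:main} states the results on the Cox limit, and Section \ref{sec:drivers} states those on drivers. Section \ref{sec:est} contains two estimates which are used throughout. Sections \ref{sec:cox} and \ref{sec:sweeps} contain the proofs.

\section{Model}\label{sec:model}
We use the general model of \cite[Section 5]{ca}.
\begin{enumerate}
\item Genetic information: The finite set of sites $\cS$ is the disjoint union of neutral sites $\Sn$ and selective sites $\Ss$. A genome is an element $v$ of $\{A,C,G,T\}^{\cS}$, and $v'$ is its restriction to $\Ss$. If a dividing cell has nucleotide $\chi$ at site $i$, then a daughter has $\psi$ there with probability $\mu_i^{\chi,\psi}$, independently over sites, daughters and divisions.
\item Population dynamics: A cell with genome $v$ is replaced by two daughters at rate $\alpha(v')$ and dies at rate $\beta(v')$. Its growth rate is $\alpha(v')-\beta(v')$. Initially there is one cell, with genome $u$, rates $\alpha_0$ and $\beta_0$, and growth rate $\lambda_0=\alpha_0-\beta_0>0$.
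\end{enumerate}
A site \emph{changes} at a cell if its nucleotide differs from that of the cell's mother. It is \emph{mutated} in a cell if its nucleotide differs from that of the initial cell. Mutation is \emph{homogeneous with rate $\mu$} if $\mu_i^{\chi,\psi}=\mu/3$ for all $i$ and all $\chi\neq\psi$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Birth-death tree}
Cells are labelled by $\cT=\bigcup_{l\geq0}\{0,1\}^l$. The initial cell is $\emptyset$, the daughters of $x$ are $x0$ and $x1$, and $|x|$ is the generation of $x$. Write $x\preceq y$ if $y$ equals $x$ or descends from it. These cells $y$ form the \emph{family} of $x$. Let $b_x$ be the birth time of $x$, infinite if $x$ is never born. Let $Z_x(t)$ be the number of cells in the family of $x$ alive at time $t$, and let $Z=Z_\emptyset$. Let $N(t)$ be the number of non-initial cells born by time $t$.

When all cells have the same rates $\alpha>\beta\geq0$ we speak of a \emph{birth-death tree}, and write $\lambda=\alpha-\beta$. Throughout, $C$ denotes constants which do not depend on $n$, and $O_P$ and $o_P$ are orders in probability.

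\begin{lemma}\label{bd}
A birth-death tree has the following properties.
\begin{enumerate}
\item $e^{-\lambda t}Z(t)$ converges almost surely and in $L^2$ to a limit $W$. Up to a null set $\{W>0\}$ is the event of survival. It has probability $\lambda/\alpha$, and given this event $W$ is exponential with mean $\alpha/\lambda$.
\item $e^{-\lambda t}N(t)\to2\alpha W/\lambda$ almost surely, and $\E N(t)^2\leq Ce^{2\lambda t}$.
\item The expected number of cells of generation $l\geq1$ born during $dt$ is
\[
2\alpha e^{\lambda t}\,\PP[\mathrm{Poisson}(2\alpha t)=l-1]\,dt.
\]
\item The largest generation born by time $t$ is $O_P(t)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is classical \cite[Chapter III]{an}. The process $N(t)-2\alpha\int_0^tZ$ is a martingale with predictable quadratic variation $4\alpha\int_0^tZ$, so Part 2 follows from Part 1 and the martingale strong law. For Part 3, the mean of $\sum z^{|x|}$ over living cells solves $m'=(2\alpha z-\alpha-\beta)m$, and so equals $e^{\lambda t}e^{2\alpha t(z-1)}$. By Part 3 the expected number of cells of generation at least $l$ born by time $t$ is at most $2\alpha te^{(\lambda+2\alpha)t}2^{1-l}$, which gives Part 4.
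\end{proof}

Consider the tree with rates $\alpha_0,\beta_0$, conditioned to survive. Applying Part 1 to each family shows that $P_x=\lim_{t\to\infty}Z_x(t)/Z(t)$ exists almost surely. Given $\eta\geq0$, let $(M_x)$ be i.i.d.\ Poisson($\eta$) variables independent of the tree. Define the point process
\begin{equation}\label{xi}
\Xi=\sum_{x\neq\emptyset}M_x\delta_{P_x}.
\end{equation}
Atoms at zero are discarded, here and below. Following \cite{ca}, we call $\Xi$ the Cox limit.

\subsection{Mutation frequency notation}
Let $X(t)$ be the total number of cells in the model of Section \ref{sec:model}, and let $\sigma_n=\inf\{t:X(t)=n\}$. Let $B_i^n$ be the number of cells alive at time $\sigma_n$ which are mutated at site $i$. The site frequency spectrum is
\[
\Xi_n=\sum_{i\in\cS}\delta_{B_i^n/n}.
\]
All results about $B_i^n$ and $\Xi_n$ are conditional on $\{\sigma_n<\infty\}$.

We write $\Rightarrow$ for convergence in distribution. Random measures carry the vague topology on $(0,1]$ unless otherwise stated. A \emph{test function} is a bounded Lipschitz function $f:\mathbb{R}\to[0,\infty)$ which vanishes on some interval $[-\epsilon,\epsilon]$, $\epsilon>0$. Its Lipschitz constant is denoted by $\ell$. To prove that random measures converge, it is enough to show that their integrals against each test function converge in distribution \cite[Chapter 4]{kall}.

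\subsection{Parameter regime}
Limits are taken as $n\to\infty$. The rates $\alpha_0,\beta_0$ are fixed, while the sites, the mutation rates, and the functions $\alpha(\cdot),\beta(\cdot)$ may depend on $n$. Write
\[
\mu_i=1-\mu_i^{u_i,u_i},\qquad\bar\mu_i=\max_\chi(1-\mu_i^{\chi,\chi}),\qquad\nu=\sum_{i\in\Ss}\mu_i.
\]
Our usual assumption on the neutral sites is
\begin{equation}\label{N}
\sum_{i\in\Sn}\mu_i\to\eta\in[0,\infty),\qquad\sum_{i\in\Sn}\bar\mu_i=O(1),\qquad\max_{i\in\Sn}\bar\mu_i\log n\to0.
\end{equation}

\section{Main results}\label{sec:main}
The first result gives the Cox limit in the general model.

\begin{theorem}\label{main}
Assume \eqref{N}. Suppose that $\alpha(\cdot)+\beta(\cdot)\leq\rho$ and $\alpha(\cdot)-\beta(\cdot)\leq\Lambda$ for constants $\rho$ and $\Lambda>\lambda_0$, and that
\begin{equation}\label{S}
\nu\,n^{1-\lambda_0/\Lambda}\to0.
\end{equation}
Then $\Xi_n\Rightarrow\Xi$.
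\end{theorem}

The limit can be rewritten in the form which Cheek and Antal predicted.

\begin{prop}\label{skeleton}
$\Xi$ has the law of $\sum_{x\in\cT}\sum_{r=1}^{R_x}M_{x,r}\delta_{\hat P_x}$, where:
\begin{itemize}
\item $\hat P_\emptyset=1$, $\hat P_{x0}=\hat P_xU_x$ and $\hat P_{x1}=\hat P_x(1-U_x)$, with $(U_x)$ i.i.d.\ uniform on $[0,1]$;
\item $R_\emptyset+1$ and $(R_x)_{x\neq\emptyset}$ are i.i.d.\ geometric on $\{1,2,\dots\}$ with parameter $\lambda_0/(\alpha_0+\beta_0)$;
\item $(M_{x,r})$ are i.i.d.\ Poisson($\eta$), independent of $(\hat P_x,R_x)$;
\item $\mathrm{Cov}[R_0,\log(\hat P_0/\hat P_1)]=-2\beta_0/\lambda_0$, and $(\hat P_x)$ is independent of $(R_x)$ if and only if $\beta_0=0$.
\end{itemize}
\end{prop}

\begin{cor}
Conjecture 5.3 of \cite{ca} holds.
\end{cor}
\begin{proof}
In the setting of the conjecture the selective sites and the functions $\alpha(\cdot),\beta(\cdot)$ are fixed, and mutation rates are $O(1/n)$. So $\rho$ and $\Lambda$ exist, and $\nu=O(1/n)$ satisfies \eqref{S}. The neutral sites form finitely many classes $\cS(j)$, each with a common initial nucleotide $u(j)$ and common rates satisfying $|\cS(j)|\mu^{\chi,\psi}(j)\to\eta^{\chi,\psi}(j)<\infty$. So \eqref{N} holds with $\eta=\sum_j\sum_{\psi\neq u(j)}\eta^{u(j),\psi}(j)$.
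\end{proof}

\begin{remark}
$\Xi$ has no fixed atom in $(0,1)$. Hence the masses which $\Xi_n$ gives to finitely many intervals $[a,b]$, with $0<a<b\leq1$, converge jointly.
\end{remark}

\begin{remark}
Theorem \ref{main} is sharp in both mutation rates. Take homogeneous mutation with rate $\mu\to0$, $\eta>0$, and a single selective site whose mutation raises the growth rate to $\Lambda$. Theorem \ref{threshold} shows that $(\Xi_n)$ is not even tight if either $\mu\log n\to0$ or \eqref{S} fails.
\end{remark}

In the absence of selection, the condition $\mu\log n\to0$ can be removed altogether by correcting the frequencies.

\begin{theorem}\label{saturation}
Suppose that $\Ss$ is empty and that mutation is homogeneous with rate $\mu$. Let $n\to\infty$, $\mu\to0$ and $\mu|\cS|\to\eta\in[0,\infty)$, with no relation between $n$ and $\mu$. Put
\[
r_n=n^{-8\alpha_0\mu/(3\lambda_0)},\qquad\tilde F_i=\frac{B_i^n/n-\frac34(1-r_n)}{r_n}.
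\]
Then $\sum_{i\in\cS}\delta_{\tilde F_i}\Rightarrow\Xi$, in the vague topology on $\mathbb{R}\setminus\{0\}$.
\end{theorem}

So if $\mu\log n$ has a finite positive limit and $r=\lim r_n$, then a typical site has frequency $\frac34(1-r)$, and the exceptional sites have frequencies $\frac34(1-r)+rP_x$.

\section{Driver mutations}\label{sec:drivers}
\subsection{Model and notation}
To go beyond \eqref{S} we need to specify how selection acts. Fix an integer $K\geq1$. The \emph{type} of a cell is the minimum of $K$ and its number of mutated selective sites. Cells of type $k$ have fixed rates $\alpha_k,\beta_k$, and their growth rates $\lambda_k=\alpha_k-\beta_k$ satisfy
\[
0<\lambda_0<\lambda_1<\dots<\lambda_K.
\]
Mutation is homogeneous with rate $\mu>0$, so $\nu=\mu|\Ss|$. Drivers can be lost as well as gained, and several can arrive at once. In this section we always assume that
\[
\mu\to0,\qquad\mu|\Sn|\to\eta\in(0,\infty),
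\]
and that $|\Ss|$ either is a constant which is at least $K$, or tends to infinity. For $k<K$ write
\[
g_k=2\alpha_k/\lambda_k,\qquad\omega_k=\lim(1-k/|\Ss|)>0.
\]
When $\nu\to0$, define for $0\leq k\leq K$
\[
L=\log(1/\nu),\qquad s_k=L\sum_{j<k}\frac1{\lambda_j},\qquad t_k=s_k+\frac{\log n}{\lambda_k},\qquad t_*=\min_kt_k.
\]
Roughly, type $k$ appears at time $s_k$ and would reach $n$ cells at time $t_k$. After passing to a subsequence we may suppose that
\begin{equation}\label{ck}
e^{\lambda_k(t_*-t_k)}\to c_k\in[0,1],\qquad0\leq k\leq K.
\end{equation}
At least one $c_k$ equals $1$. Finally, set
\[
\kappa=\max_{1\leq k\leq K}\frac{1/\lambda_0-1/\lambda_k}{1/\lambda_0+\dots+1/\lambda_{k-1}}\in(0,1).
\]
The condition $\nu n^\kappa\to0$ says exactly that $t_k-t_0\to\infty$ for all $k\geq1$, or equivalently that $c_1=\dots=c_K=0$.

\subsection{A cascade of clones}\label{sec:cascade}
The following construction is of the kind introduced by Ruelle \cite{ruelle}. Let $\cA=\bigcup_{k=0}^K\mathbb{N}^k$, ordered as a tree. For $a\in\cA$ with $|a|=k$, let $W_a$ have the law of $W$ in Lemma \ref{bd} with rates $\alpha_k,\beta_k$, except that $W_\emptyset$ is conditioned to be positive. If $k<K$, let $\Gamma_{a1}<\Gamma_{a2}<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. All these objects are independent. Define
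\begin{equation}\label{V}
V_\emptyset=W_\emptyset,\qquad V_{ai}=W_{ai}\left(\frac{g_k\omega_kV_a}{\Gamma_{ai}}\right)^{\lambda_{k+1}/\lambda_k}\quad\text{for }|a|=k<K.
\end{equation}
Given $(V_a)_{|a|=k}$, the nonzero numbers in parentheses form a Poisson process with intensity $g_k\omega_k(\sum_{|a|=k}V_a)y^{-2}dy$. Since $\lambda_{k+1}>\lambda_k$ and $\E W_{ai}=1$, induction gives $0<\sum_{|a|=k}V_a<\infty$ almost surely for each $k$. So there is a unique $\tau\in\mathbb{R}$ for which the numbers
\[
q_a=c_{|a|}V_ae^{\lambda_{|a|}\tau},\qquad a\in\cA,
\]
sum to one. Write $Q_a=\sum_{a'\succeq a}q_{a'}$. We will see that $q_a$ is the fraction of the population in a clone labelled $a$, and that $Q_a$ is the fraction descended from the clone's founder.

\subsection{Results}
First comes the exact range of the Cox limit.

\begin{theorem}\label{threshold}
Suppose that $\nu\to0$. If $\mu\log n\to0$ and $\nu n^\kappa\to0$, then $\Xi_n\Rightarrow\Xi$. Otherwise $(\Xi_n)$ is not tight.
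\end{theorem}

At and beyond the threshold, each clone's founder passes on a logarithmic number of neutral mutations, and these form a peak in the spectrum.

\begin{theorem}\label{sweep}
Suppose that $\nu\to0$, $\mu\log n\to0$, and \eqref{ck} holds. Then
\[
\frac{\Xi_n}{\log(1/\nu)}\Rightarrow\eta\sum_{k=0}^{K-1}\frac{2\alpha_k}{\lambda_k}\sum_{|a|=k+1}\delta_{Q_a}.
\]
\end{theorem}

Outside the critical windows a single type dominates, and the positions of the peaks have a familiar law. For $\theta\in(0,1)$, the Poisson-Dirichlet law $\mathrm{PD}(\theta,0)$ is that of the ranked points of a Poisson process with intensity proportional to $y^{-1-\theta}dy$, divided by their sum.

\begin{prop}\label{pd}
Suppose that $c_m=1$ for some $m\geq1$ and that the other $c_k$ vanish. For $k<m$, the ranked nonzero members of $(Q_a)_{|a|=k+1}$ have law $\mathrm{PD}(\theta_k,0)$, where $\theta_k=\lambda_k/\lambda_m$. The mean of the limit in Theorem \ref{sweep} has density
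\[
\eta\sum_{k=0}^{m-1}\frac{2\alpha_k}{\lambda_k}\,\frac{\sin\pi\theta_k}{\pi}\,y^{-1-\theta_k}(1-y)^{\theta_k-1},\qquad0<y<1.
\]
\end{prop}

The case $k=m-1$ is the law of clone fractions noted in \cite{durr}.

It remains to consider a driver mutation rate which does not vanish. Given $\nu_\infty>0$, let $(M'_x)_{x\neq\emptyset}$ be i.i.d.\ Poisson($\nu_\infty$). Consider the branching process in which $x$ has type $\min(K,\sum_{\emptyset\neq y\preceq x}M'_y)$ and the corresponding rates. Call it the \emph{limit process}.

\begin{theorem}\label{endpoint}
Conditional on survival of the limit process, its fractions $P'_x=\lim_{t\to\infty}Z_x(t)/Z(t)$ exist almost surely. If $\nu\to\nu_\infty\in(0,\infty)$ and $\mu\log n\to0$, then
\[
\Xi_n\Rightarrow\sum_{x\neq\emptyset}(M_x+M'_x)\delta_{P'_x},
\]
where the limit process is conditioned to survive and $(M_x)$ is independent of it.
\end{theorem}

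\begin{remark}
The second problem of \cite{ca} concerns $\mu^\gamma|\Ss|$ tending to a constant. Suppose that this constant and $\lim n\mu$ are positive and finite, so that $\nu$ has order $n^{\gamma-1}$. Theorem \ref{threshold} gives the limit for $\gamma<1-\kappa$, Theorem \ref{sweep} gives a nonzero limit for $1-\kappa\leq\gamma<1$, and Theorem \ref{endpoint} gives the limit for $\gamma=1$. If $K=1$, the critical value of $\gamma$ is $\lambda_0/\lambda_1$.
\end{remark}

\subsection{Open problems}
Theorem \ref{main} applies to any bounded fitness landscape, but we have found the exact threshold only when fitness increases with the number of drivers. Other landscapes can have neutral or deleterious steps on the way to a fitter genome, and their thresholds are not determined here. Nor have we identified a limit when sweeps occur and $\mu\log n$ does not vanish.

\section{Two estimates}\label{sec:est}
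The first estimate controls the sizes of families. The second turns family sizes into mutation frequencies, on an arbitrary tree.

\subsection{Growth of families}
A \emph{subfamily} is obtained from a cell's family by discarding some cells at birth, together with their descendants, by a rule which does not look into the future.

\begin{lemma}\label{growth}
Let $Y(t)$ be the size of a subfamily of a cell born at time $0$. Suppose that its cells have $\alpha(\cdot)+\beta(\cdot)\leq\rho$ and growth rates at most $\Lambda>0$. Then $\E Y(t)\leq e^{\Lambda t}$ and $\E\sup_t(e^{-\Lambda t}Y(t))^2\leq C(\rho,\Lambda)$.
\end{lemma}
\begin{proof}
The process $Y$ has jumps of size one, jump rate at most $\rho Y$, and drift at most $\Lambda Y$. Hence $e^{-\Lambda t}Y(t)\leq1+m(t)$, where the martingale $m$ is the integral of $e^{-\Lambda s}$ against the compensated jumps. This gives the first claim. Then $\E m(t)^2\leq\rho\int_0^\infty e^{-2\Lambda s}\E Y(s)ds\leq\rho/\Lambda$, and Doob's inequality gives the second.
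\end{proof}

In particular the subfamily produces daughters, discarded or not, at expected rate at most $2\rho e^{\Lambda t}$. For a population whose growth rates are all at most $\Lambda$, write $Z_x^*=\sup_te^{-\Lambda t}Z_x(t)$. In a birth-death tree we always take $\Lambda=\lambda$. Given the past at time $b_x$, the $j$th moment of $Z_x^*$ is at most $Ce^{-j\Lambda b_x}$ for $j=1,2$. Integrating over birth times,
\begin{equation}\label{sums}
\E\sum_{0<b_x\leq T}Z_x^*\leq CT,\qquad\E\sum_{b_x>h}(Z_x^*)^2\leq Ce^{-\Lambda h}.
\end{equation}
Suppose that each non-initial cell of a birth-death tree is marked with probability at most $p$, independently of the tree. To \emph{prune} the tree is to remove the families of the marked cells. By \eqref{sums}, the number $Z^\dagger(t)$ of living cells removed satisfies
\begin{equation}\label{prune}
\E\sup_{t\leq T}e^{-\lambda t}Z^\dagger(t)\leq CpT.
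\end{equation}

The mean number of advantageous mutants is dominated by improbably early mutations. We will therefore bound truncated means, using the subadditivity of $y\mapsto1\wedge y$ and the identity
\begin{equation}\label{integral}
\int_{\mathbb{R}}e^{\lambda s}\left(1\wedge e^{\Lambda(r-s)}\right)ds=\left(\frac1\lambda+\frac1{\Lambda-\lambda}\right)e^{\lambda r},\qquad0<\lambda<\Lambda.
\end{equation}

\subsection{The infinite sites approximation}
For a set $\cL$ of at most $n$ cells, write
\begin{equation}\label{pF}
p_x=n^{-1}|\{y\in\cL:x\preceq y\}|,\qquad F_i=n^{-1}|\{y\in\cL:y\text{ is mutated at }i\}|.
\end{equation}

\begin{lemma}\label{isa}
Fix a finite set $\cC\subset\cT\setminus\{\emptyset\}$ and weights $w_x\geq0$, and put $D_j=\sum_{x\in\cC}w_x^j$. Let $\cI$ be a set of sites which follow the mutation rule at the cells of $\cC$ and do not change elsewhere. The mutations can be constructed together with i.i.d.\ variables $(M_x^n)_{x\neq\emptyset}$, each a sum over $i\in\cI$ of independent Bernoulli($\mu_i$) variables, so that the following holds. If $f$ is a test function and $D_1\max_{i\in\cI}\bar\mu_i\leq\epsilon/4$, then
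\[
\E\sup_{\cL}\left|\sum_{i\in\cI}f(F_i)-\sum_{x\in\cC}M_x^nf(p_x)\right|\leq\frac{32\ell}{\epsilon^2}D_1D_2\sum_{i\in\cI}\bar\mu_i^2,
\]
where the supremum is over all $\cL$ such that $p_x\leq w_x$ for $x\in\cC$.
\end{lemma}
\begin{proof}
Take i.i.d.\ uniform variables $E_{x,i}$. Let site $i$ change at $x\in\cC$ when $E_{x,i}<1-\mu_i^{\chi,\chi}$, where $\chi$ is the mother's nucleotide. The new nucleotide is chosen using further independent randomness. Set $M_x^n=\sum_{i\in\cI}1_{\{E_{x,i}<\mu_i\}}$. Now fix $i$, and for $x\in\cC$ write $\xi_x=1_{\{E_{x,i}<\mu_i\}}$ and $\bar\xi_x=1_{\{E_{x,i}<\bar\mu_i\}}$. We bound
\[
e_i=\Big|f(F_i)-\sum_x\xi_xf(p_x)\Big|.
\]

Let $H=\sum_x\bar\xi_xp_x$. A change at $x$ requires $\bar\xi_x=1$, so $F_i\leq H$. Thus $e_i=0$ if $H\leq\epsilon$. If $H>\epsilon$, choose $z$ to maximise $p_z$ subject to $\bar\xi_z=1$. Consider a cell of $\cL$ which is not in the family of any $x\neq z$ with $\bar\xi_x=1$. It is mutated if and only if it is in the family of $z$ and $\xi_z=1$. Therefore $|F_i-\xi_zp_z|\leq H-p_z$, and so $e_i\leq2\ell(H-p_z)$. Moreover each $x\neq z$ with $\bar\xi_x=1$ has $p_x\leq H/2$, and hence $H-p_x\geq\epsilon/2$. In all cases, then,
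\[
e_i\leq2\ell\sum_x\bar\xi_xw_x1\Big\{\sum_{y\neq x}\bar\xi_yw_y\geq\epsilon/2\Big\}.
\]
The right side does not depend on $\cL$. The inner sum is independent of $\bar\xi_x$, has mean at most $\epsilon/4$, and has variance at most $\bar\mu_iD_2$. By Chebyshev's inequality the right side has mean at most $2\ell\bar\mu_iD_1\cdot16\epsilon^{-2}\bar\mu_iD_2$. Sum over $i$.
\end{proof}

We will choose $\cL$ to contain nearly all living cells, and restore the others as follows. Let $\bar f$ be a test function which is at least $1$ outside $(-\epsilon/2,\epsilon/2)$. If $\max_i|y_i-y_i'|\leq\delta\leq\epsilon/2$, then
\begin{equation}\label{perturb}
\Big|\sum_if(y_i)-\sum_if(y_i')\Big|\leq\ell\delta\sum_i\bar f(y_i').
\end{equation}

\section{Mutations under negligible selection}\label{sec:cox}
In Subsection \ref{sec:pmain} we prove Theorem \ref{main}, in \ref{sec:pskel} Proposition \ref{skeleton}, and in \ref{sec:psat} Theorem \ref{saturation}. Throughout this section $Z_x$, $W$ and $P_x$ refer to one birth-death tree, the same for all $n$, with rates $\alpha=\alpha_0$ and $\beta=\beta_0$. Write $\lambda=\lambda_0$ and $t_0=\lambda^{-1}\log n$.

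\subsection{Convergence to the Cox limit}\label{sec:pmain}
Call a cell \emph{primary} if no selective site has changed anywhere on its lineage. Let $Y(t)$ be the number of living cells which are not primary.

\begin{prop}\label{criterion}
Assume \eqref{N} and $\nu\log n\to0$. Suppose that $\sup_{t\leq t_0+A}Y(t)=o_P(n)$ for each constant $A$. Then $\Xi_n\Rightarrow\Xi$.
\end{prop}
\begin{proof}
Realise the primary cells by pruning the birth-death tree, where a mark stands for a selective change and has probability at most $\nu$. By \eqref{prune}, the assumption on $Y$, and Lemma \ref{bd},
\[
\sup_{t\leq t_0+A}\left|n^{-1}X(t)-We^{\lambda(t-t_0)}\right|\to0
\]
in probability. So on $\{W>0\}$ we have $\Theta_n:=e^{\lambda\sigma_n}/n\to1/W$ in probability. On $\{W=0\}$ the tree is finite, so with probability tending to one it has no marks and $\sigma_n=\infty$. We may therefore condition on $\{W>0\}$ in place of $\{\sigma_n<\infty\}$.

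Let $\cL$ be the set of primary cells alive at time $\sigma_n$. In the notation \eqref{pF}, $p_x\leq\Theta_nZ_x^*$. Also $|\cL|/n\to1$, and $p_x\to P_x$ for each $x$, in probability. By \eqref{sums},
\[
\sum_xp_x=O_P(\log n),\qquad\sum_xp_x^2=O_P(1).
\]
Given the whole genealogy and the history of the selective sites, the neutral sites still follow the mutation rule. Apply Lemma \ref{isa} conditionally, with $\cI=\Sn$, $w=p$, and $\cC$ the non-initial cells born by time $\sigma_n$. By \eqref{N} its hypothesis holds with probability tending to one, and its bound is $o_P(1)$. Selective sites have $F_i=0$. Thus
\[
\sum_{i\in\cS}f(F_i)=\sum_{x\neq\emptyset}M_x^nf(p_x)+o_P(1).
\]
Since $\sum_x(Z_x^*)^2<\infty$ almost surely and $\Theta_n=O_P(1)$, there is a deterministic finite set outside which all $f(p_x)$ vanish, with probability as close to one as we like for large $n$. The $M_x^n$ are independent of the genealogy, and by \eqref{N} they converge to i.i.d.\ Poisson($\eta$) variables. Hence $\sum_if(F_i)\Rightarrow\int f\,d\Xi$, and likewise for $\bar f$. Finally $|B_i^n/n-F_i|\leq1-|\cL|/n$ for all $i$, so \eqref{perturb} completes the proof.
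\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{S} implies that $\nu\log n\to0$. Primary cells have non-primary daughters at expected rate at most $2\alpha\nu e^{\lambda s}$. Apply Lemma \ref{growth} to the family of each such daughter, and then use \eqref{integral}:
\[
\E\Big[1\wedge n^{-1}\sup_{t\leq t_0+A}Y(t)\Big]\leq C\nu\int_{\mathbb{R}}e^{\lambda s}\left(1\wedge n^{-1}e^{\Lambda(t_0-s)}\right)ds\leq C\nu n^{1-\lambda/\Lambda}.
\]
This tends to zero, so Proposition \ref{criterion} applies.
\end{proof}

\subsection{Immortal cells}\label{sec:pskel}
The decomposition used here is the one suggested in the appendix of \cite{ca}. The argument for the independence of the $U_x$ follows their Lemma 3.2.

\begin{proof}[Proof of Proposition \ref{skeleton}]
Call a cell immortal if its family is infinite. Almost surely these are exactly the cells with $P_x>0$. Given survival they form a Galton-Watson tree. In it a cell has two immortal daughters with probability
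\[
\frac{\alpha}{\alpha+\beta}\cdot\frac{(\lambda/\alpha)^2}{\lambda/\alpha}=\frac{\lambda}{\alpha+\beta},
\]
and otherwise has one. The lifetimes are i.i.d.\ exponential with rate $\alpha+\beta$, independent of the tree's shape.

Contract each maximal unbranched chain of immortal cells to a vertex. The result is a complete binary tree, which we label by $\cT$. The pairs consisting of a chain's number of cells and its total lifetime $T_x$ are i.i.d., and the number of cells is geometric with parameter $\lambda/(\alpha+\beta)$. Let $R_x$ be the number of non-initial cells in chain $x$. All cells of the chain have the same limiting fraction $\hat P_x$. Grouping the terms of \eqref{xi} by chains gives the representation, with the stated laws of $(R_x)$ and $(M_{x,r})$.

Let $\hat W_x$ be the limit in Lemma \ref{bd} for the family of the first cell of chain $x$, with time measured from that cell's birth. Then
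\[
\hat W_x=e^{-\lambda T_x}(\hat W_{x0}+\hat W_{x1}),\qquad U_x:=\frac{\hat P_{x0}}{\hat P_x}=\frac{\hat W_{x0}}{\hat W_{x0}+\hat W_{x1}}.
\]
The variables $(\hat W_y)_{|y|=l+1}$ are i.i.d.\ exponential and independent of $(T_x)_{|x|\leq l}$. So the $(U_x)_{|x|=l}$ are i.i.d.\ uniform, and are independent of the collection formed by $(T_x)_{|x|\leq l}$ and $(\hat W_{x0}+\hat W_{x1})_{|x|=l}$. This collection determines $(U_x)_{|x|<l}$. By induction all the $U_x$ are independent.

Lastly, $\log(\hat P_0/\hat P_1)=-\lambda T_0+\log(\hat W_{00}+\hat W_{01})-\log\hat W_1$, and the last two terms are independent of $R_0$. Since $\E[T_0|R_0]=R_0/(\alpha+\beta)$, the covariance in question is $-\lambda\mathrm{Var}[R_0]/(\alpha+\beta)=-2\beta/\lambda$. This rules out independence when $\beta>0$. When $\beta=0$ the $R_x$ are constants.
\end{proof}

\subsection{Recurrent mutation}\label{sec:psat}
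We use the martingale attached to the second eigenvalue of the mutation matrix, a device which goes back to Kesten and Stigum \cite{ks}. As before, we may condition on $\{W>0\}$. Put $z=1-4\mu/3$ and $\lambda_z=\lambda-2\alpha(1-z)$, so that $nr_n=n^{\lambda_z/\lambda}$. Define
\[
Z_x^z(t)=\sum_{y\succeq x,\ y\text{ alive at }t}z^{|y|-|x|},\qquad\tilde p_x=\frac{Z_x^z(\sigma_n)}{nr_n}.
\]

\begin{lemma}\label{l2}
On $\{W>0\}$, $\sum_x(\tilde p_x-P_x)^2\to0$ in probability.
\end{lemma}
\begin{proof}
Take $\mu$ small enough that $\lambda_z\geq3\lambda/4$. Before conditioning, $Z^z_\emptyset$ has drift $\lambda_zZ_\emptyset^z$, and it makes jumps of size at most one at rate $(\alpha+\beta)Z$. So $m^z(t)=e^{-\lambda_zt}Z_\emptyset^z(t)$ is a martingale, and
\[
\E\sup_{t\geq h}|m^z(t)-m^z(h)|^2\leq C\int_h^\infty e^{(\lambda-2\lambda_z)t}dt\leq Ce^{-\lambda h/2}.
\]
On $[0,h]$, $m^z\to m^1$ uniformly as $z\to1$, and $m^z$ is dominated by $\sup_{t\leq h}Z(t)$. It follows that $\E\sup_t|m^z(t)-m^1(t)|^2\to0$. By the branching property,
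\begin{align*}
&\E\sum_{x\neq\emptyset}\sup_t\left|e^{-\lambda_zt}Z_x^z(t)-e^{-\lambda t}Z_x(t)\right|^2\\
&\qquad=\int_0^\infty2\alpha e^{\lambda s}\,\E\sup_t\left|e^{-\lambda_zs}m^z(t)-e^{-\lambda s}m^1(t)\right|^2ds,
\end{align*}
which tends to zero because the integrand is dominated by $Ce^{-\lambda s/2}$. On $\{W>0\}$, $(e^{-\lambda\sigma_n}Z_x(\sigma_n))_x\to(WP_x)_x$ in $\ell^2(\cT)$ almost surely, by domination with $(Z_x^*)$. Finally $e^{\lambda_z\sigma_n}/(nr_n)=(e^{\lambda\sigma_n}/n)^{\lambda_z/\lambda}\to1/W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saturation}]
Assign genomes to all labels in $\cT$, independently of the tree. Let $\phi_i(x)=1_{\{x\text{ is mutated at }i\}}-\frac34$. For a cell $x$ with mother $x^-$, let $\Delta_{x,i}=\phi_i(x)-z\phi_i(x^-)$. Given the genomes outside the family of $x$, the variable $\Delta_{x,i}$ has mean zero and variance at most $\mu$. In particular the $\Delta_{x,i}$ are orthogonal. Sum the identity
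\[
\phi_i(y)=-\tfrac34z^{|y|}+\sum_{\emptyset\neq x\preceq y}z^{|y|-|x|}\Delta_{x,i}
\]
over the cells alive at time $\sigma_n$ to obtain
\[
\tilde F_i=\tfrac34(1-\tilde p_\emptyset)+\sum_{x\neq\emptyset}\Delta_{x,i}\tilde p_x.
\]
Fix $l$, and let $e_i$ be the part of this sum with $|x|>l$. Given the tree, $\sum_ie_i^2$ has mean at most $\mu|\cS|\sum_{|x|>l}\tilde p_x^2$. By Lemma \ref{l2}, $\max_i|e_i|\to0$ in probability as $n\to\infty$ and then $l\to\infty$.

With probability $1-O(\mu^2|\cS|)$, no site changes twice among the cells with $1\leq|x|\leq l$. On this event $\Delta_{x,i}=1_{\{i\text{ changes at }x\}}+O(\mu)$ for these cells. So, uniformly in $i$, $\tilde F_i-e_i$ equals $P_x+o_P(1)$ if $i$ changes at such a cell $x$, and equals $o_P(1)$ otherwise. The numbers of sites which change at these cells converge to i.i.d.\ Poisson($\eta$) variables, independent of the tree. Apply \eqref{perturb}, and let $n\to\infty$ and then $l\to\infty$, noting that $\int\bar f\,d\Xi<\infty$ almost surely.
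\end{proof}

\section{Mutations under selective sweeps}\label{sec:sweeps}
We now work in the model of Section \ref{sec:drivers}. In Subsections \ref{sec:fam} to \ref{sec:hitch} we assume the hypotheses of Theorem \ref{sweep}. The plan is to show that nearly all cells belong to finitely many clones, whose founders are joined by long and nearly disjoint lines of descent. Lemma \ref{isa} then turns each line into a peak. Theorem \ref{threshold} and Proposition \ref{pd} are proved in Subsection \ref{sec:pthr}, and Theorem \ref{endpoint} in Subsection \ref{sec:pend}.

\subsection{An upper bound for family sizes}\label{sec:fam}
Write $\underline t_k=\min_{j\geq k}t_j$, so that $\underline t_k\geq t_*$.

\begin{lemma}\label{family}
Let $Y(t)$ be the size at time $t$ of the family of a cell which is born at time $b$ and has type at most $k$. For all $T$,
\[
\E\Big[1\wedge n^{-1}\sup_{t\leq T}Y(t)\Big]\leq Ce^{\lambda_k(T-\underline t_k+s_k-b)},
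\]
where $C$ depends only on $K$ and the rates $\alpha_j,\beta_j$.
\end{lemma}
\begin{proof}
Use downward induction on $k$. Form a subfamily by discarding cells of type greater than $k$. By Lemma \ref{growth} it contributes at most
\[
Cn^{-1}e^{\lambda_k(T-b)}=Ce^{\lambda_k(T-t_k+s_k-b)}.
\]
If $k=K$ there is nothing else. Otherwise, a daughter of a cell in the subfamily has type $j>k$ only if at least $j-k$ selective sites change, which has probability at most $\nu^{j-k}$. By the induction hypothesis and \eqref{integral}, the families of these daughters contribute at most
\begin{equation}\label{jump}
C\nu^{j-k}\int_{\mathbb{R}}e^{\lambda_k(s-b)}\left(1\wedge e^{\lambda_j(T-\underline t_j+s_j-s)}\right)ds\leq Cd_{kj}\,e^{\lambda_k(T-\underline t_j+s_k-b)},
\end{equation}
where
\[
d_{kj}=\nu^{j-k}e^{\lambda_k(s_j-s_k)}=\exp\Big(-L\sum_{i=k}^{j-1}(1-\lambda_k/\lambda_i)\Big)\leq1.
\]
Since $t_k\geq\underline t_k$ and $\underline t_j\geq\underline t_k$, the result follows.
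\end{proof}

Note that $d_{k,k+1}=1$, whereas $d_{kj}\to0$ for $j\geq k+2$.

\subsection{Construction of the clones}
We define a founder and a clone for $a\in\cA$, recursively. Founder $\emptyset$ is the initial cell. If founder $a$ exists and $|a|=k$, then it will have exactly $k$ mutated selective sites. Clone $a$ is the following subfamily of founder $a$.
\begin{itemize}
\item If $k<K$, discard a cell if any selective site changes at it.
\item If $k=K$, discard a cell if one of the founder's $K$ mutated sites changes at it.
\end{itemize}
All cells of the clone have type $k$. Discarded daughters of its cells are called \emph{exits}. An exit is \emph{regular} if $k<K$, exactly one selective site changes, and this site is not mutated in the founder. Other exits are \emph{irregular}. Founder $ai$ is the $i$th regular exit of clone $a$ in order of birth, with ties broken by label. Let $b_a$ be the birth time of founder $a$, infinite if it does not exist.

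Clone $a$ can be realised by pruning a birth-death tree with rates $\alpha_k,\beta_k$, whose non-initial cells are marked independently. If $k<K$, a mark has probability at most $\nu$, and a regular mark has probability
\[
(|\Ss|-k)\mu(1-\mu)^{|\Ss|-1}\sim\omega_k\nu.
\]
If $k=K$, a mark has probability at most $K\mu$. These probabilities do not depend on which sites are mutated in the founder. So we may take independent marked trees for all $a\in\cA$, using each only if its founder exists. Write $Z^a$, $Z^{a*}_x$ and $W_a$ for the quantities $Z$, $Z_x^*$ and $W$ in the $a$th unpruned tree, with time measured from the birth of its root. For the moment $W_\emptyset$ is not conditioned to be positive.

\begin{lemma}\label{oneclone}
Consider one of the marked trees with $k<K$, measuring time and generation from its root. Let $y_1,y_2,\dots$ be its regular exits. Fix $I\in\mathbb{N}$ and put $h=\sqrt L$.
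\begin{enumerate}
\item $\big(W,(\nu^{-1}e^{-\lambda_kb_{y_i}})_{i\leq I}\big)\Rightarrow\big(W,(g_k\omega_kW/\Gamma_i)_{i\leq I}\big)$, where $(\Gamma_i)$ is an independent unit rate Poisson process.
\item On $\{W>0\}$, $|y_i|/L\to g_k$ in probability. Moreover, with probability tending to one, no cell born after time $h$ is an ancestor of two of $y_1,\dots,y_I$.
\item On $\{W=0\}$ there are no exits, with probability tending to one.
\end{enumerate}
\end{lemma}
\begin{proof}
Drop the subscript $k$. On $\{W=0\}$ the tree is finite, which gives Part 3 and also Part 1 on that event. On $\{W>0\}$, first let $y_i$ denote the $i$th regularly marked cell of the unpruned tree, and let $J_i$ be its rank in the order of births. Then $(\omega\nu J_i)_i\Rightarrow(\Gamma_i)_i$, independently of the tree, while $J_ie^{-\lambda b_{y_i}}\to gW$ in probability by Lemma \ref{bd}. This proves Part 1 for these cells. In particular $b_{y_i}-L/\lambda$ is tight.

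Fix $R$ and put $T=L/\lambda+R$. By Part 3 of Lemma \ref{bd}, the expected number of marked cells born by time $T$ which have a marked strict ancestor is at most
\[
\nu^2\int_0^T2\alpha e^{\lambda t}\,2\alpha t\,dt=O(\nu L)\to0.
\]
So with probability tending to one our cells $y_1,\dots,y_I$ are indeed the first $I$ regular exits. The same part of Lemma \ref{bd} and Chebyshev's inequality show that, for $\delta>0$, the expected number of marked cells $x$ with $|b_x-L/\lambda|\leq R$ and $\big||x|-gL\big|>\delta L$ is $O(1/L)$. This gives $|y_i|/L\to g$. Finally, by Part 2 of Lemma \ref{bd}, the expected number of pairs of distinct marked cells born by time $T$ which have a common strict ancestor born after time $h$ is at most
\[
C\nu^2\int_h^Te^{\lambda s}e^{2\lambda(T-s)}ds=O(e^{-\lambda h})\to0.\qedhere
\]
\end{proof}

For $|a|=k$, put $G_a^n=e^{\lambda_k(s_k-b_a)}$ and $V_a^n=W_aG_a^n$. Then $G_\emptyset^n=1$ and
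\[
G_{ai}^n=\left(G_a^n\,\nu^{-1}e^{-\lambda_kb_{y_i}}\right)^{\lambda_{k+1}/\lambda_k},
\]
where $b_{y_i}$ is measured in the $a$th tree. By Lemma \ref{oneclone} and the independence of the trees, each $G_a^n$ is tight, and
\begin{equation}\label{Vconv}
(V_a^n)_{a\in\cA}\Rightarrow(V_a)_{a\in\cA}
\end{equation}
in the sense of finite-dimensional distributions.

\subsection{Convergence of clone fractions}
Let $X_a(t)$ be the size of clone $a$ at time $t$, and let $q_a^n=X_a(\sigma_n)/n$. Populations are taken to be zero before they are founded.

\begin{lemma}\label{fractions}
The symmetric difference of $\{\sigma_n<\infty\}$ and $\{W_\emptyset>0\}$ has probability tending to zero. Conditional on either event, $(\sigma_n-t_*,(q_a^n))\Rightarrow(\tau,(q_a))$ in the sense of finite-dimensional distributions.
\end{lemma}
\begin{proof}
Fix $A>0$ and put $T=t_*+A$. Note that $T\leq t_0+A=O(\log n)$.

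\emph{A single clone.} We claim that, for $|a|=k$,
\begin{equation}\label{single}
\sup_{t\leq A}\left|n^{-1}X_a(t_*+t)-c_kV_a^ne^{\lambda_kt}\right|\to0
\end{equation}
in probability. For every $\delta>0$, the supremum over $r\in\mathbb{R}$ of $|Z^a(r)-W_ae^{\lambda_kr}|-\delta e^{\lambda_kr}$ is almost surely finite. Also
\begin{equation}\label{scale}
n^{-1}e^{\lambda_k(t_*+t-b_a)}=e^{\lambda_k(t_*-t_k)}G_a^ne^{\lambda_kt}.
\end{equation}
These two facts give \eqref{single} with the unpruned tree in place of the clone, which is enough when $c_k=0$. When $c_k>0$ we use \eqref{prune} to see that pruning is negligible. For $k=K$ this needs $\mu T\to0$, which is assumed. For $k<K$ it needs $\nu T\to0$. But $c_k>0$ implies $t_k\leq t_K+O(1)$, which forces $\log n=O(L)$, and $\nu L\to0$.

\emph{The exits of a clone.} Say that the \emph{cost} of a set of exits of clone $a$ is the mean, given $b_a$, of $1\wedge n^{-1}\sup_{t\leq T}Y(t)$, where $Y$ is the total size of their families. We bound costs by Lemma \ref{family}, with constants which may depend on $A$. There are three kinds of irregular exit.
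\begin{itemize}
\item An exit of type at most $k$ requires a change at one of the founder's mutated sites, which has probability at most $K\mu$. These exits cost at most
\[
C\mu\int_0^Te^{\lambda_k(s-b_a)}e^{\lambda_k(s_k-s)}ds=C\mu TG_a^n.
\]
\item An irregular exit of type $k+1$ requires two changes, which has probability at most $\nu^2$. As in \eqref{jump}, these exits cost at most $C\nu G_a^n$.
\item By \eqref{jump}, exits of type $j\geq k+2$ cost at most $Cd_{kj}G_a^n$.
\end{itemize}
All three costs are $o_P(1)$. For $k<K$, the regular exits born after time $s_{k+1}+R$ cost at most
\[
C\nu\int_{s_{k+1}+R}^\infty e^{\lambda_k(s-b_a)}e^{\lambda_{k+1}(s_{k+1}-s)}ds\leq CG_a^ne^{-(\lambda_{k+1}-\lambda_k)R}.
\]
The number of regular exits born before that time has conditional mean at most $CG_a^ne^{\lambda_kR}$. Now let $Y$ count the families of all exits of clone $a$ other than the first $I$ regular ones. We have shown that $n^{-1}\sup_{t\leq T}Y(t)\to0$ in probability as $n\to\infty$ and then $I\to\infty$.

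\emph{The whole population.} Let $\delta>0$. Choose $I_1$, then $I_2$, and so on, each sufficiently large given the previous ones, and put $\cA'=\{a\in\cA:a_j\leq I_j\text{ for all }j\leq|a|\}$. Each choice concerns only finitely many clones. So the previous step allows us to arrange that
\[
\limsup_{n\to\infty}\PP\Big[\sup_{t\leq T}\Big(X(t)-\sum_{a\in\cA'}X_a(t)\Big)>\delta n\Big]\leq\delta,
\]
and this remains true if $\cA'$ is enlarged. Together with \eqref{Vconv} and \eqref{single}, it shows that $n^{-1}X(t_*+t)$ converges in distribution to
\[
\sum_{a\in\cA}c_{|a|}V_ae^{\lambda_{|a|}t},
\]
uniformly on each half-line $t\leq A$, and jointly with $W_\emptyset$ and the rescaled clone sizes. On $\{W_\emptyset>0\}$ the limit is a continuous increasing bijection from $\mathbb{R}$ to $(0,\infty)$. So the time of hitting $1$ converges, and so do the clone fractions at that time. On $\{W_\emptyset=0\}$, Part 3 of Lemma \ref{oneclone} shows that $\sigma_n=\infty$ with probability tending to one.
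\end{proof}

\subsection{Passenger mutations}\label{sec:hitch}
\begin{proof}[Proof of Theorem \ref{sweep}]
Condition on $\{W_\emptyset>0\}$. Fix $I$, and call the clones indexed by $\cA_I=\bigcup_{k=0}^K\{1,\dots,I\}^k$ \emph{retained}. Let $\cL$ be the set of their cells alive at time $\sigma_n$, and use the notation \eqref{pF}. Write $Q^n_{a,I}$ and $Q_{a,I}$ for the sums of $q_{a'}^n$ and of $q_{a'}$ over those $a'\in\cA_I$ with $a'\succeq a$.

\emph{The genealogy.} Every cell with $p_x>0$ lies in a retained clone. Write $p_x=\sum_{a\in\cA_I}p_x^a$, where $p_x^a$ is the contribution of the cells in clone $a$. If $x$ is in clone $a$, then
\begin{equation}\label{pxa}
p_x^a\leq\Theta_nZ_x^{a*},
\end{equation}
where $\Theta_n=O_P(1)$ does not depend on $x$, by \eqref{scale} and Lemma \ref{fractions}. Outside clone $a$, $p_x^a$ vanishes except at the ancestors of founder $a$, of which there are $O_P(L)$ by Lemma \ref{oneclone}. So \eqref{sums} gives
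\begin{equation}\label{D12}
\sum_xp_x=O_P(L+\log n),\qquad\sum_xp_x^2=O_P(L).
\end{equation}

Consider the cells of a retained clone $a$, and let $h=\sqrt L$. Those born by time $b_a+h$ span $O_P(h)$ generations, by Lemma \ref{bd}, and each generation has at most $1/\epsilon$ cells with $p_x>\epsilon$. They contribute $o_P(L)$ to $\sum_xf(p_x)$. Among the cells born later, $\max_xp_x^a=o_P(1)$ by \eqref{pxa} and \eqref{sums}. By Lemma \ref{oneclone}, with probability tending to one each of them is an ancestor of at most one retained founder $ai$. Uniformly over these cells, therefore, $p_x=Q_{ai,I}^n+o_P(1)$ if $x$ is an ancestor of a retained founder $ai$, and $p_x=o_P(1)$ otherwise. If founder $ai$ exists, it has $g_{|a|}L+o_P(L)$ such ancestors. If it does not, then $Q^n_{ai,I}=0$. Hence
\begin{equation}\label{count}
\frac1L\sum_xf(p_x)=\sum_{a\in\cA_I\setminus\{\emptyset\}}g_{|a|-1}f(Q^n_{a,I})+o_P(1).
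\end{equation}

\emph{Neutral sites.} Apply Lemma \ref{isa} conditionally on the genealogy, with $\cI=\Sn$ and $w=p$. Since $L\leq\log(1/\mu)$, we have $\mu(L+\log n)\to0$. So by \eqref{D12} the lemma's hypothesis holds with probability tending to one, and its bound is $o_P(L)$. The conditional variance of $\sum_xM_x^nf(p_x)$ is at most $C\sum_xp_x^2=O_P(L)$. Therefore
\begin{equation}\label{neutral}
\sum_{i\in\Sn}f(F_i)=\eta\sum_xf(p_x)+o_P(L).
\end{equation}

\emph{Selective sites.} At most $|\cA_I|$ selective sites are mutated in a retained founder. Let $\cI$ consist of the others. Condition on the retained marked trees and on the selective genomes of their founders. Within the retained clones, the sites of $\cI$ can change only at the non-founder cells of clones with $|a|=K$, and there they follow the mutation rule. Let $\cC$ be the set of such cells born by time $t_*+A$, and let $w_x=AZ_x^{a*}$. For large $A$ and $n$, with probability close to one, $\sigma_n\leq t_*+A$ and $p\leq w$ on $\cC$. The time $\sigma_n$ may depend on the sites of $\cI$, but the supremum in Lemma \ref{isa} allows for this. The lemma's bound is $O_P(\nu\mu\log n)$, and
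\[
\sum_{x\in\cC}M_x^nf(p_x)\leq\frac\ell\epsilon\sum_{x\in\cC}M_x^nw_x^2=O_P(\nu).
\]
Thus $\sum_{i\in\Ss}f(F_i)=O_P(1)$.

\emph{Conclusion.} By \eqref{count}, \eqref{neutral} and Lemma \ref{fractions},
\[
\frac1L\sum_{i\in\cS}f(F_i)\Rightarrow\eta\sum_{a\in\cA_I\setminus\{\emptyset\}}g_{|a|-1}f(Q_{a,I}).
\]
We have $Q_{a,I}\uparrow Q_a$ as $I\to\infty$, and $\sum_{|a|=k}Q_a\leq1$ for each $k$. So the right side is bounded by a constant which does not depend on $I$, and it converges to the integral of $f$ against the claimed limit. The same holds for $\bar f$. Finally,
\[
\max_i|B_i^n/n-F_i|\leq1-\sum_{a\in\cA_I}q_a^n\Rightarrow1-\sum_{a\in\cA_I}q_a,
\]
and the last expression decreases to zero as $I\to\infty$. Apply \eqref{perturb}, and let $n\to\infty$ and then $I\to\infty$.
\end{proof}

\subsection{The threshold and the law of the peaks}\label{sec:pthr}
\begin{proof}[Proof of Theorem \ref{threshold}]
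Suppose that $\mu\log n\to0$ and $\nu n^\kappa\to0$. Then \eqref{N} holds, $\nu\log n\to0$, and $\underline t_j-t_0\to\infty$ for $j\geq1$. A non-primary daughter of a primary cell has type at least $1$. So \eqref{jump}, with $k=0$, $b=0$ and $T=t_0+A$, verifies the last hypothesis of Proposition \ref{criterion}. Hence $\Xi_n\Rightarrow\Xi$.

Suppose next that $\mu\log n$ is bounded away from zero along a subsequence. No living cell descends from another, so at most $2^l$ living cells have generation at most $l$. Taking $l=\lfloor\log_2n\rfloor-1$, at least half of the cells alive at time $\sigma_n$ have generation greater than $l$. Given the genealogy, each of them is mutated at a given neutral site with probability at least $\frac34(1-(1-4\mu/3)^l)\geq4\delta$, for some constant $\delta>0$. So $B_i^n/n$ has conditional mean at least $2\delta$, and it is at least $\delta$ with conditional probability at least $\delta$. The neutral sites are conditionally independent and $|\Sn|\to\infty$. Thus $\Xi_n[\delta,1]\to\infty$ in probability along the subsequence.

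In the remaining case, $\mu\log n\to0$ and there is a subsequence along which \eqref{ck} holds with $c_k>0$ for some $k\geq1$. The limit in Theorem \ref{sweep} is then almost surely nonzero. Since $L\to\infty$, the sequence $(\Xi_n)$ is not tight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pd}]
We have $Q_a=0$ for $|a|>m$. For $|a|=k\leq m$, let $H_a$ be the sum of $V_{a'}$ over $a'\succeq a$ with $|a'|=m$, so that $Q_a=H_a/H_\emptyset$. By \eqref{V}, $H_a=V_a^{1/\theta_k}\hat H_a$, where $\hat H_a$ depends only on the variables $W_{a'},\Gamma_{a'}$ with $a'\succ a$. Here $\theta_m=1$, and $\hat H_a=1$ if $k=m$. For $k<m$,
\[
H_{ai}=\left(g_k\omega_kV_a/\Gamma_{ai}\right)^{1/\theta_k}\,W_{ai}^{1/\theta_{k+1}}\hat H_{ai}.
\]
Suppose that the i.i.d.\ factors $W_{ai}^{1/\theta_{k+1}}\hat H_{ai}$ have a finite positive moment of order $\theta_k$, as they do when $k=m-1$. By the Poisson mapping theorem, given $V_a$, the nonzero $H_{ai}$ form a Poisson process with intensity $CV_ay^{-1-\theta_k}dy$. So $\hat H_a$ is positive and $\theta_k$-stable, and it has finite moments of all orders below $\theta_k$. This verifies the supposition for $k-1$, and by induction it holds for all $k<m$.

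Superposing over $|a|=k$ gives a Poisson process of the same form, with $\sum_{|a|=k}V_a$ in place of $V_a$. Dividing by its sum $H_\emptyset$ gives $\mathrm{PD}(\theta_k,0)$. The formula for the mean follows because the points of $\mathrm{PD}(\theta,0)$ have mean density $\pi^{-1}\sin(\pi\theta)y^{-1-\theta}(1-y)^{\theta-1}$ \cite[Equation (6)]{py}.
\end{proof}

\subsection{Drivers at a positive rate}\label{sec:pend}
\begin{proof}[Proof of Theorem \ref{endpoint}]
In either the model or the limit process, call a cell \emph{early} if it and all its ancestors have type less than $K$. In this proof a \emph{founder} is a daughter of an early cell which is not itself early. Let $Y_h(t)$ count the living cells which are early or belong to the family of a founder born after time $h$. Apply Lemma \ref{growth} with $\Lambda=\lambda_{K-1}$ to the early cells, and with $\Lambda=\lambda_K$ to each founder's family. In both processes, uniformly in $n$,
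\begin{equation}\label{late}
\E\sup_{t\geq h}e^{-\lambda_Kt}Y_h(t)\leq Ce^{-(\lambda_K-\lambda_{K-1})h}.
\end{equation}

Let $Z_x$ and $Z_x^*$ refer to the limit process, with $\Lambda=\lambda_K$. In that process each founder starts a birth-death tree with rates $\alpha_K,\beta_K$, and finitely many founders are born by time $h$. So \eqref{late} and Lemma \ref{bd} show that $e^{-\lambda_Kt}Z_x(t)$ converges almost surely to a finite limit $W'_x$. Any living cell has a probability bounded away from zero of giving rise to a surviving tree of type $K$. By L\'evy's zero-one law, $W'_\emptyset>0$ almost surely on survival. Thus $P'_x=W'_x/W'_\emptyset$ exists.

Fix $h$. The number of selective changes at a birth converges in total variation to Poisson($\nu_\infty$), and $|\Ss|\to\infty$. So we can couple the two processes in such a way that the following holds with probability tending to one. Up to time $h$, the births and deaths of early cells and the births of founders agree, the numbers of selective changes at these births agree, and all these changes are at distinct sites. Let $J$ be the set of those sites. Give each founder born by time $h$ the same birth-death tree in both processes. In the model, prune these trees at every change at a site of $J$. The cells which remain all have type $K$, so this is a valid coupling. A mark has probability at most $|J|\mu$, and $\mu\log n\to0$. By \eqref{prune} and Lemma \ref{growth}, the removed branches and the families which replace them have size $o_P(n)$, uniformly up to time $T=\lambda_K^{-1}\log n+A$.

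From now on, limits are in probability as $n\to\infty$ and then $h\to\infty$. By \eqref{late},
\[
\sup_{t\leq T}n^{-1}\left|X(t)-W'_\emptyset e^{\lambda_Kt}\right|\to0.
\]
On extinction of the limit process, the two genealogies coincide with probability tending to one. So we may condition on its survival, and then $\Theta_n:=e^{\lambda_K\sigma_n}/n\to1/W'_\emptyset$. Let $\cL$ be the set of cells of the pruned trees alive at time $\sigma_n$. Then $|\cL|/n\to1$, $p_x\to P'_x$ for each $x$, and $p_x\leq\Theta_nZ_x^*$. The bounds \eqref{sums} apply to the $Z_x^*$. As in Proposition \ref{criterion}, sums involving $f(p_x)$ may therefore be restricted to a fixed finite set of cells.

There are three groups of sites. A site of $J$ which first changes at $x$ has $F_i=p_x$ exactly. These sites contribute $M'_xf(p_x)$ for each early cell or founder $x$ born by time $h$. For the other selective sites, condition on the pruned trees, on $J$, and on the genealogy of the limit process. Apply Lemma \ref{isa} with $\cC$ the non-founder cells of the pruned trees born by time $T$, and $w_x=AZ_x^*$ for large $A$. Up to $o_P(1)$ these sites contribute $\sum_{x\in\cC}M_x^nf(p_x)$. The counts $M_x^n$ converge to i.i.d.\ Poisson($\nu_\infty$) variables. This is also the conditional law of the $M'_x$ at these cells, since they do not affect the genealogy of the limit process. Finally, the neutral sites contribute further independent Poisson($\eta$) counts, exactly as in Proposition \ref{criterion}. Hence
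\[
\sum_{i\in\cS}f(F_i)\Rightarrow\sum_{x\neq\emptyset}(M_x+M'_x)f(P'_x)
\]
as $n\to\infty$ and then $h\to\infty$, and \eqref{perturb} completes the proof.
\end{proof}

\end{document}
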